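\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fake Polynomial Rings]{Fake Polynomial Rings: Hilbert series, the Koszul property and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quadratic algebras $A$ that have the Hilbert series of a polynomial ring in $n$ variables and whose quadratic duals have the Hilbert series of an exterior algebra. Must such an algebra be Koszul? We show that the answer is no for every $n\ge 5$ over an infinite field, and for every $n\ge 8$ over any field. With five generators the first nonlinear syzygy can occur in arbitrarily high degree, and the Koszul members of a family need not form an open set. For a suitable fixed $n$, no algorithm decides which of these algebras are Koszul. We also give a short proof that the answer is yes for $n\le 3$. The case $n=4$ remains open.
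\end{abstract}

\maketitle

\section{Introduction}

All vector spaces and unadorned tensor products are over a field $\kk$.

Let $A$ be a quadratic algebra with quadratic dual $A^!$. We call $A$ {\it numerically polynomial} of rank $n$ if
$$H_A(t)=(1-t)^{-n}\qquad\hbox{and}\qquad H_{A^!}(t)=(1+t)^n .$$
The polynomial ring, its Zhang twists and the Sklyanin algebras have this property. So do some algebras with zero divisors, such as $\kk\langle a,b\rangle/(ba)$. All of these are Koszul.

Two questions arise: A) is every numerically polynomial algebra Koszul, and B) if not, can the Koszul property of such an algebra be checked in finitely many degrees? Iyudu and Shkarin posed the first for $n=3$ (\cite{IS}, Question 4.8). Ingalls has posed the second for $n=4$, under the extra hypothesis that $A^!$ is Frobenius, and has also asked whether the regular members of a family form an open set (\cite{Ingalls}, Section 14, item (4)). We are not aware of an earlier answer to either question for general $n$.

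For formal deformations of the polynomial ring, a theorem of Drinfeld gives a positive answer to A) (see \cite{PP}, Chapter 6). For arbitrary quadratic algebras, the identity $H_A(t)H_{A^!}(-t)=1$ does not imply the Koszul property. This was shown by Positselski \cite{Pos} and Roos \cite{Roos95}, and Piontkovskii \cite{Piont} showed that even the pair $(H_A,H_{A^!})$ does not decide it. Roos \cite{Roos93} also found algebras whose first nonlinear syzygy occurs arbitrarily late. In the earlier examples known to us, $A$ or $A^!$ grows exponentially, so they do not bear on A) or B). Our first main theorem answers both questions in the negative.

\begin{thm}\label{intro1}
Let $\kk$ be infinite, $n\ge 5$ and $d\ge 2$. There is a numerically polynomial algebra $A$ of rank $n$ that is not Koszul, and for which the least $j$ such that $\Tor^A_i(\kk,\kk)_j\ne0$ for some $i\neq j$ is $j=d+3$. Over an arbitrary field, non-Koszul numerically polynomial algebras exist in every rank $n\ge 8$.
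\end{thm}

The examples are explicit. If $q\in\kk^\times$ is not a root of unity and $\lambda=q^{-d}$, one may take generators $a,b,x,y,z$ and the ten relations
\begin{equation}\label{ten}
\begin{gathered}
ba=q\,ab,\qquad xa=\lambda\,ax,\qquad xb=bx,\\
(b-qa)y=xy=ya=0,\qquad bz=z(a-b)=zx=zy=0 .
\end{gathered}
\end{equation}

The second main theorem concerns the set of all Koszul algebras with these two Hilbert series.

\begin{thm}\label{intro2}
{\rm (1)} Suppose $q\in \kk^\times$ is not a root of unity. The algebras \eqref{ten}, for $\lambda\in\kk^\times\setminus\{q^{-1}\}$, are all numerically polynomial, and the Koszul ones do not form a Zariski open set.

{\rm (2)} Suppose $\kk$ has characteristic $0$. There is an $n$ such that no algorithm decides whether a numerically polynomial algebra of rank $n$, given by relations with integer coefficients, is Koszul.
\end{thm}

Some lower bound on the rank is necessary.

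\begin{thm}\label{intro3}
A numerically polynomial algebra of rank at most $3$ is Koszul.
\end{thm}

Iyudu and Shkarin later classified the quadratic algebras with Hilbert series $(1-t)^{-3}$ and identified the Koszul ones among them \cite{IS2}. We therefore claim no novelty for the statement of Theorem \ref{intro3}. We include a proof because it is short and needs no classification.

Over an infinite field, these theorems settle A) in every rank except $4$. We have not been able to decide that rank. Our examples have zero divisors, and those of rank $5$ do not have Frobenius duals, so the questions of Ingalls remain open in the form in which he asked them.

\medskip
The construction starts from a twisted polynomial ring, in the sense of \cite{Zhang}, and two cyclic modules over it. Their higher $\Tor$ groups record the zeros of a recurrent function. We then adjoin two generators so that these groups become nonlinear syzygies of the new algebra. They occur in pairs of opposite parity and lie off the diagonal, so neither Hilbert series detects them. The use of a parameter to delay a syzygy goes back to \cite{Roos93}, and orbits of points govern the homological algebra of the family in \cite{RS}. The idea of encoding Diophantine equations in graded algebras is due to Anick \cite{Anick}, who encoded them in the Hilbert series itself.

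The paper is arranged as follows. Section 2 fixes notation. Section 3 computes the effect of adjoining generators, and Section 4 computes $\Tor$ over a twisted polynomial ring. Theorem \ref{intro1} is deduced in Section 5 from the more precise Theorem \ref{main1}. Theorem \ref{intro2} is proved in Section 6. Section 7 takes a closer look at the algebras \eqref{ten}. Section 8, which depends only on Section 2, contains the proof of Theorem \ref{intro3}.

\section{Definitions and preliminaries}

Algebras are connected, graded, and generated by a finite dimensional space in degree $1$. Modules are graded and bounded below, with finite dimensional components. We write $H_M(t)=\sum_j \dim(M_j)t^j$ and $M(-1)_j=M_{j-1}$.

\begin{defn}
For a right $C$-module $Y$ and a left $C$-module $X$, put
$$P^C_{Y,X}(s,t)=\sum_{i,j}\dim\Tor^C_i(Y,X)_j\,s^it^j .$$
We abbreviate $P^C_Y=P^C_{Y,\kk}$, $P^C_X=P^C_{\kk,X}$ and $P_C=P^C_{\kk,\kk}$.
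\end{defn}

Taking Euler characteristics in a minimal free resolution of $X$ gives
\begin{equation}\label{euler}
H_C(t)\,P^C_{Y,X}(-1,t)=H_Y(t)H_X(t).
\end{equation}

\begin{defn}
Let $A=T(V)/(R)$ with $R\subseteq V\otimes V$. Put $K_0=\kk$, $K_1=V$ and
$$K_i=\bigcap_{a+b=i-2}V^{\otimes a}\otimes R\otimes V^{\otimes b}\qquad(i\ge2).$$
The {\it Koszul complex} is $A\otimes K_\bullet$, with differential
$$\partial(c\otimes v_1\otimes\cdots\otimes v_i)=cv_1\otimes v_2\otimes\cdots\otimes v_i .$$
\end{defn}

We use the following standard facts, which can be found in Chapters 1 and 2 of \cite{PP}.

\begin{thm}\label{standard}
{\rm (1)} An algebra $C$ is quadratic if and only if $\Tor_2^C(\kk,\kk)$ is concentrated in degree $2$. It is Koszul if and only if $P_C$ is a power series in $st$.

{\rm (2)} If $A$ is quadratic, then $\dim A^!_i=\dim K_i=\dim\Tor_i^A(\kk,\kk)_i$.

{\rm (3)} The Koszul complex of a quadratic algebra $A$ has $H_0=\kk$ and $H_1=0$. The algebra is Koszul if and only if $H_i=0$ for all $i>0$.

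{\rm (4)} For a left module $N$ over $A=T(V)/(R)$, the space $\Tor_1^A(\kk,N)$ is the middle homology of $R\otimes N\to V\otimes N\to N$. It vanishes if and only if $N$ is free.
\end{thm}

Tensoring an algebra with a polynomial ring in one variable multiplies its Hilbert series by $(1-t)^{-1}$ and, by the K\"unneth formula, multiplies $P_C$ by $1+st$. So it is enough to construct our examples in the smallest rank claimed.

\section{Adjoining a Generator}

\begin{defn}
Let $U$ and $W$ be subspaces of $C_1$. We write $C\langle z;U,W\rangle$ for the algebra obtained from $C$ by adjoining a generator $z$ of degree $1$ with the relations $Uz=0$ and $zW=0$.
\end{defn}

Part (3) of the next lemma is a change of rings formula of a familiar kind. Compare Gulliksen's formula for trivial extensions \cite{Gulliksen}.

\begin{lemma}\label{adjoin}
Put $X=C/CU$, $Y=C/WC$ and $D=C\langle z;U,W\rangle$. Assume $P^C_{Y,X}=1$.

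{\rm (1)} As a $C$-bimodule, $D=C\oplus\bigoplus_{l\ge1}X\otimes z^l\otimes Y$. Moreover $H_D=H_C/(1-t)$.

{\rm (2)} Let $X'$ be a left $C$-module with $\Tor^C_i(Y,X')=0$ for $i>0$. Then
$P^D_{N,\,D\otimes_CX'}=P^C_{N,X'}$ for every right $D$-module $N$.

{\rm (3)} Let $N$ be a right $C$-module, regarded as a $D$-module with $Nz=0$. Then
$$P^D_N=P^C_N+st\,P^C_{N,X}\,P^C_Y .$$
\end{lemma}

\begin{proof}
The $C$-bimodule with generator $z$ and relations $Uz=zW=0$ is $M=X\otimes Y(-1)$, and $D$ is the tensor algebra of $M$ over $C$. Since $Y\otimes_CX=\kk$, the $l$-th tensor power of $M$ is $X\otimes Y(-l)$ for $l\ge1$. This is the stated decomposition. By \eqref{euler} we have $H_XH_Y=H_C$, and (1) follows.

By (1), the right $C$-module $D$ is a direct sum of $C$ and shifted copies of $Y$. Under the hypothesis of (2) we therefore have $\Tor_i^C(D,X')=0$ for $i>0$. So if $F'$ is a free resolution of $X'$, then $D\otimes_CF'$ is a free resolution of $D\otimes_CX'$. Tensoring it with $N$ gives $N\otimes_CF'$, which proves (2).

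For (3), put $Q=D\otimes_CX$. The kernel of the retraction $D\to C$, $z\mapsto0$, is $D\otimes_CM=Q\otimes Y(-1)$ as a $(D,C)$-bimodule. Let $F$ be a minimal free resolution of the left $C$-module $\kk$. We obtain an exact sequence of complexes of left $D$-modules
$$0\to Q\otimes (Y\otimes_CF)(-1)\to D\otimes_CF\to F\to 0 .$$
Apply $N\otimes^{\mathbf L}_D-$ and take homology. The right term gives $\Tor^D(N,\kk)$. The middle term is a complex of free modules and gives $\Tor^C(N,\kk)$. The complex of vector spaces $Y\otimes_CF$ is homotopy equivalent to its homology. Hence, by (2) with $X'=X$, the left term gives
$$\Tor^D(N,Q)\otimes\Tor^C(Y,\kk)(-1)\cong\Tor^C(N,X)\otimes\Tor^C(Y,\kk)(-1).$$
The map $\Tor^C(N,\kk)\to\Tor^D(N,\kk)$ in the long exact sequence is induced by the inclusion $C\to D$. It is injective, because the retraction induces a left inverse. So the long exact sequence breaks into short exact sequences, and (3) follows.
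\end{proof}

We apply the lemma twice. Note that hypothesis (c) below places no restriction on the higher $\Tor$ groups of the pair $(Y_1,X_2)$.

\begin{thm}\label{double}
Let $U_1,W_1,U_2,W_2$ be subspaces of $B_1$, and put $X_i=B/BU_i$ and $Y_i=B/W_iB$. Assume:

{\rm (a)} $P^B_{Y_1,X_1}=P^B_{Y_2,X_2}=1$;

{\rm (b)} $\Tor_i^B(Y_2,X_1)=0$ for $i>0$;

{\rm (c)} $Y_1\otimes_BX_2=\kk$.

\noindent Let $A$ be obtained from $B$ by adjoining generators $y,z$ of degree $1$ with the relations
$$U_2\,y=y\,W_2=0,\qquad U_1z=z\,W_1=0,\qquad zy=0 .$$
Then $H_A=H_B/(1-t)^2$ and
$$P_A=P_B+st\left(P^B_{X_1}P^B_{Y_1}+P^B_{X_2}P^B_{Y_2}\right)+s^2t^2\,P^B_{X_1}\,P^B_{Y_1,X_2}\,P^B_{Y_2}.$$
\end{thm}

\begin{proof}
Put $C=B\langle y;U_2,W_2\rangle$, so that $A=C\langle z;U_1,W_1+\kk y\rangle$. By (a), Lemma \ref{adjoin} applies to $C$. Put
$$X=C/CU_1=C\otimes_BX_1,\qquad Y=C/(W_1+\kk y)C .$$
By \ref{adjoin}(1),
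$$C/W_1C=Y_1\otimes_BC=Y_1\oplus\bigoplus_{l\ge1}(Y_1\otimes_BX_2)\otimes y^l\otimes Y_2 .$$
By (c), the summands with $l\ge1$ make up exactly the image of $yC$. Thus $Y$ is the $B$-module $Y_1$, with $y$ acting as zero.

By (b) and \ref{adjoin}(2) we have $P^C_{Y,X}=P^B_{Y_1,X_1}=1$ and $P^C_X=P^B_{X_1}$. In particular Lemma \ref{adjoin} also applies to $A$, and $H_A=H_C/(1-t)=H_B/(1-t)^2$. Three applications of \ref{adjoin}(3) give
\begin{align*}
P_A&=P_C+st\,P^C_XP^C_Y,\\
P_C&=P_B+st\,P^B_{X_2}P^B_{Y_2},\\
P^C_Y&=P^B_{Y_1}+st\,P^B_{Y_1,X_2}P^B_{Y_2}.
\end{align*}
Substituting the last two equations into the first completes the proof.
\end{proof}

\section{The Twists of a Polynomial Ring}

Let $E=E_1\oplus\cdots\oplus E_p$ be a finite dimensional vector space. Grade $S=\Sym(E)$ by $\N^p$, with $E_i$ in degree $e_i$, the $i$-th standard basis vector. Let $\gamma\mapsto\theta_\gamma$ be a linear action of $\Z^p$ on $E$ that preserves each $E_i$, and extend it to an action on $S$ by algebra automorphisms.

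\begin{defn}
The {\it twist} $B$ of $S$ is the vector space $S$ with the associative product
$$b*c=b\,\theta_\beta(c)\qquad (b\in S_\beta,\ c\in S).$$
It is generated by $B_1=E$. For $\N^p$-graded subspaces $W,U\subseteq E$ we put
$$\widetilde U=\bigoplus_i\theta_{e_i}(U\cap E_i),\qquad X(U)=B/B*\widetilde U,\qquad Y(W)=B/W*B .$$
\end{defn}

\begin{lemma}\label{twist}
For all $i\ge0$ and $\gamma\in\N^p$,
$$\Tor^B_i\big(Y(W),X(U)\big)_\gamma\cong\Big[\textstyle\bigwedge^i(W\cap\theta_\gamma U)\otimes\Sym\big(E/(W+\theta_\gamma U)\big)\Big]_\gamma .$$
\end{lemma}

\begin{proof}
Choose a homogeneous basis $u_1,\ldots,u_l$ of $U$, of degrees $\delta_1,\ldots,\delta_l$. Let $F$ be the free left $B$-module with a basis element $\xi_J$ for each $J\subseteq\{1,\ldots,l\}$. We give $\xi_J$ homological degree $|J|$ and multidegree $\delta_J=\sum_{j\in J}\delta_j$. Define a $B$-linear map by
$$\partial \xi_J=\sum_{j\in J}\pm\,\theta_{\delta_J}(u_j)\,\xi_{J\setminus j},$$
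with the signs of the ordinary Koszul complex. For $b\in S_{\gamma-\delta_J}$ this gives
$$\partial(b\,\xi_J)=\sum_{j\in J}\pm\,b\,\theta_\gamma(u_j)\,\xi_{J\setminus j},$$
where the products on the right are taken in $S$. Thus $F_\gamma$ is the degree $\gamma$ part of the ordinary Koszul complex of the regular sequence $\theta_\gamma u_1,\ldots,\theta_\gamma u_l$ in $S$. It follows that $F$ is a complex, and that it is a free resolution of $B/\sum_jB*\theta_{\delta_j}(u_j)=X(U)$.

We have $W*B=WS$. Hence $(Y(W)\otimes_BF)_\gamma$ is the degree $\gamma$ part of the Koszul complex of the same sequence on $S/WS=\Sym(E/W)$. Replace the sequence by a homogeneous basis of $\theta_\gamma U$ that extends a basis of $W\cap\theta_\gamma U$. The elements in $W$ act as zero on $\Sym(E/W)$, and the others form a regular sequence on it. This gives the stated homology.
\end{proof}

From now on we write $L=1+st$.

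\begin{cor}\label{linear}
The algebra $B$ is quadratic, $H_B=(1-t)^{-\dim E}$, and
$$P_B=L^{\dim E},\qquad P^B_{X(U)}=L^{\dim U},\qquad P^B_{Y(W)}=L^{\dim W}.$$
\end{cor}

\begin{proof}
Since $X(E)=Y(E)=\kk$, the three formulas are special cases of Lemma \ref{twist}. The first shows that $B$ is quadratic, by \ref{standard}(1).
\end{proof}

The defining relations of $B$ are therefore
\begin{equation}\label{Brel}
v*\theta_{-e_i}(w)=w*\theta_{-e_j}(v)\qquad(v\in E_i,\ w\in E_j).
\end{equation}

\section{The First Main Theorem}

Fix $r\ge1$. We write the elements of $\Z^{r+1}$ as $\gamma=(\alpha,c)$ with $\alpha\in\Z^r$. For $\alpha\in\N^r$, let $|\alpha|$ be the sum of its entries and $|\supp\alpha|$ the number of its nonzero entries.

Let $G$ be a space of functions $\Z^{r+1}\to\kk$ that has finite dimension $m$ and is stable under the translations $(\theta_\gamma\varphi)(\delta)=\varphi(\delta+\gamma)$.

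\begin{defn}
Let $g\in G$ and put $f=1+g$. We say $g$ is {\it admissible} if:

(1) $f(\alpha,0)\ne0$ for all $0\neq\alpha\in\N^r$;

(2) $f(\alpha,1)\ne0$ for all $0\ne\alpha\in\{0,1\}^r$.

\noindent We put $Z(g)=\{0\ne\alpha\in\N^r\mid f(\alpha,1)=0\}$.
\end{defn}

We now attach an algebra to the pair $(G,g)$. Let $V=\kk h\oplus G$, where $h$ is a new vector fixed by every $\theta_\gamma$. Define $\varepsilon:V\to\kk$ by $\varepsilon(h)=1$ and $\varepsilon(\varphi)=\varphi(0)$ for $\varphi\in G$. The vector $u=h+g$ satisfies
$$\varepsilon(\theta_\gamma u)=f(\gamma).$$
In Section 4 take $p=r+1$, let $E_1,\ldots,E_r$ be copies of $V$, and let $E_{r+1}=\kk x$, with $x$ fixed by every $\theta_\gamma$. Let $B$ be the resulting twist. Consider the graded subspaces
$$W_1=(\ker\varepsilon)^{\oplus r}\oplus\kk x,\qquad U_1=(\kk h)^{\oplus r},\qquad W_2=G^{\oplus r},\qquad U_2=(\kk u)^{\oplus r}\oplus\kk x$$
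of $E$. Their dimensions are $rm+1$, $r$, $rm$ and $r+1$.

\begin{defn}
The algebra $A(G,g)$ is obtained from $B$ by adjoining generators $y,z$ of degree $1$ with the relations
$$\widetilde U_2\,y=y\,W_2=0,\qquad \widetilde U_1z=z\,W_1=0,\qquad zy=0 .$$
\end{defn}

This is a quadratic algebra on $n=r(m+1)+3$ generators.

\begin{thm}\label{main1}
If $g$ is admissible, then $A=A(G,g)$ is numerically polynomial of rank $n$, and
$$P_A=(1+st)^n+s^3t^3(1+st)^{n-3}\sum_{\alpha\in Z(g)}(1+s)^{|\supp\alpha|}\,t^{|\alpha|}.$$
In particular $A$ is Koszul if and only if $Z(g)$ is empty. If it is not, then the least $j$ such that $\Tor_i^A(\kk,\kk)_j\neq0$ for some $i\ne j$ is $3+\min_{\alpha\in Z(g)}|\alpha|$.
\end{thm}

\begin{proof}
Put $X_i=X(U_i)$ and $Y_i=Y(W_i)$, and write $\Phi$ for the sum over $Z(g)$ in the statement. We verify the hypotheses of Theorem \ref{double}, for the subspaces $\widetilde U_i$ and $W_i$, by means of Lemma \ref{twist}.

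For every $\gamma$ we have $\theta_\gamma U_1=U_1$ and $\theta_\gamma u\in h+G$. Therefore
$$E=W_1\oplus\theta_\gamma U_1=W_2\oplus\theta_\gamma U_2,\qquad W_2\cap\theta_\gamma U_1=0 .$$
This gives hypotheses (a) and (b).

Next we compute $\Tor^B(Y_1,X_2)$ in degree $\gamma=(\alpha,c)\in\N^{r+1}$. Suppose first that $f(\gamma)\ne0$. Then $W_1\cap\theta_\gamma U_2=\kk x$ and $W_1+\theta_\gamma U_2=E$, so we obtain the degree $\gamma$ part of $\bigwedge(\kk x)$. This contributes $1$ to $P^B_{Y_1,X_2}$ if $\gamma=0$, it contributes $st$ if $\gamma=(0,1)$, and otherwise it contributes nothing.

Suppose instead that $f(\gamma)=0$. Then $\theta_\gamma U_2\subseteq W_1$, so we obtain the degree $\gamma$ part of $\bigwedge(\theta_\gamma U_2)\otimes\Sym(E/W_1)$. This algebra has one exterior generator in each of the degrees $e_1,\ldots,e_{r+1}$, and one polynomial generator in each of the degrees $e_1,\ldots,e_r$. The contribution is zero if $c\ge2$, and is
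$$s^c(1+s)^{|\supp\alpha|}\,t^{|\alpha|+c}\qquad\hbox{if } c=0,1 .$$
For $\alpha=0$ this agrees with the first case. By condition (1) of admissibility, the second case does not occur when $\alpha\ne0$ and $c=0$. Hence
$$P^B_{Y_1,X_2}=L+st\,\Phi .$$
Setting $s=0$ shows that $Y_1\otimes_BX_2=\kk$, which is hypothesis (c).

We have $\dim E=n-2$. Theorem \ref{double} and Corollary \ref{linear} now give $H_A=(1-t)^{-n}$ and
$$P_A=L^{n-2}+2st\,L^{n-2}+s^2t^2L^{n-3}(L+st\,\Phi)=L^n+s^3t^3L^{n-3}\,\Phi .$$

By condition (2) of admissibility, every $\alpha\in Z(g)$ has $|\supp\alpha|<|\alpha|$. So every monomial $s^it^j$ of $s^3t^3L^{n-3}\Phi$ has $i<j$, and the diagonal part of $P_A$ is $L^n$. By \ref{standard}(2), $H_{A^!}=(1+t)^n$. The last two assertions can be read off from the formula for $P_A$.
\end{proof}

The smallest instance has $r=m=1$. Let $q,\lambda,\mu\in\kk^\times$. Take $G=\kk a$, where $a(j,c)=q^j\lambda^c$, and take $g=-\mu a$. Write $b$ for $h$. Then
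$$\ker\varepsilon=\kk(a-b),\qquad \widetilde U_1=\kk b,\qquad \widetilde U_2=\kk(b-\mu qa)\oplus\kk x .$$
By \eqref{Brel}, the algebra $A(q,\lambda,\mu):=A(G,g)$ has the relations \eqref{ten}, with $b-\mu qa$ in place of $b-qa$. Since $f(j,c)=1-\mu q^j\lambda^c$, the theorem specializes as follows.

\begin{cor}\label{five}
Assume that $\mu q^j\ne1$ for all $j\ge1$ and that $\lambda\mu q\ne1$. Then $A=A(q,\lambda,\mu)$ is numerically polynomial of rank $5$, and
$$P_A=(1+st)^5+s^3(1+s)(1+st)^2\sum_{j\ge2,\ \lambda\mu q^j=1}t^{j+3}.$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{intro1}]
By the last paragraph of Section 2, it suffices to treat $n=5$ in the first assertion and $n=8$ in the second.

Let $\kk$ be infinite. Choose $q\in\kk^\times$ whose multiplicative order is greater than $d$, possibly infinite. If the order is infinite, let $\mu=1$. Otherwise let $\mu$ be any element of $\kk^\times$ that is not a power of $q$. Put $\lambda=\mu^{-1}q^{-d}$. The least $j\ge1$ with $\lambda\mu q^j=1$ is $d$, and Corollary \ref{five} gives the result.

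Now let $\kk$ be arbitrary. Take $r=1$, and let $G$ consist of the functions on $\Z^2$ that factor through $(\Z/2)^2$. Then $m=4$ and $n=8$. Put $g(j,c)=-1$ if $j$ is even and $c$ is odd, and $g(j,c)=0$ otherwise. Then $f(j,0)=f(1,1)=1$ and $f(2,1)=0$. So $g$ is admissible and $2\in Z(g)$, and Theorem \ref{main1} applies.
\end{proof}

\section{The Second Main Theorem}

We need the following form of the negative solution of Hilbert's tenth problem, due to Davis, Putnam, Robinson and Matiyasevich (see \cite{Mat}).

\begin{thm}\label{DPRM}
There are an integer $r\ge2$ and a polynomial $F(\nu,\alpha_1,\ldots,\alpha_{r-1})$ with integer coefficients such that
$$\{\nu\in\N\mid F(\nu,\alpha_1,\ldots,\alpha_{r-1})=0\hbox{ for some }\alpha_1,\ldots,\alpha_{r-1}\in\N\}$$
is not a recursive set.
\end{thm}

\begin{proof}[Proof of Theorem \ref{intro2}]
The algebras in (1) are the algebras $A(q,\lambda,1)$. By Corollary \ref{five} they are numerically polynomial, and the non-Koszul ones are those with $\lambda\in\{q^{-2},q^{-3},\ldots\}$. The set of Koszul members contains $\lambda=1$ and has infinite complement. A nonempty Zariski open subset of the line has finite complement, so this set is not open.

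For (2), let $r$ and $F$ be as in Theorem \ref{DPRM}. Let $G$ be the space of polynomial functions $\Z^{r+1}\to\kk$ of degree at most $2\deg F+1$. It is finite dimensional and stable under translations, and it fixes the rank $n$. For $\nu\in\N$ define $g_\nu\in G$ by
$$g_\nu(\alpha,c)=c\,\big(F(\nu,\alpha_1,\ldots,\alpha_{r-1})^2+(\alpha_r-2)^2-1\big).$$
The function $f=1+g_\nu$ satisfies $f(\alpha,0)=1$ and
$$f(\alpha,1)=F(\nu,\alpha_1,\ldots,\alpha_{r-1})^2+(\alpha_r-2)^2 .$$
Since $\kk$ has characteristic $0$, this integer vanishes in $\kk$ exactly when $\alpha_r=2$ and $F(\nu,\alpha_1,\ldots,\alpha_{r-1})=0$. Hence $g_\nu$ is admissible. By Theorem \ref{main1}, the algebra $A(G,g_\nu)$ is numerically polynomial of rank $n$, and it fails to be Koszul exactly when $\nu$ belongs to the set in Theorem \ref{DPRM}.

Finally, take the monomials as a basis of $G$. Then the relations of $A(G,g_\nu)$ have integer coefficients and can be computed from $\nu$. An algorithm for the Koszul property would therefore make that set recursive.
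\end{proof}

\section{The Example with Five Generators}

Nothing in this section is needed for the proofs. Let $A$ be given by \eqref{ten}, where $q$ is not a root of unity and $\lambda\ne q^{-1}$.

\begin{example}
The first pair of nonlinear classes can be seen by hand. The relations $xy=0$, $(b-qa)y=0$ and $x(b-qa)=(b-q\lambda a)x$ show that
$$w=(b-q\lambda a)\otimes x\otimes y-x\otimes(b-qa)\otimes y$$
lies in $K_3$. We have $zb^{j-1}x=0$ and $zb^{j-1}a=q^{j-1}zb^j$. So in the Koszul complex
$$\partial(zb^{j-1}\otimes w)=(1-\lambda q^j)\,zb^j\otimes x\otimes y .$$
For $\lambda=q^{-d}$, the scalar vanishes at $j=d$. Then $zb^{d-1}\otimes w$ becomes a cycle, and the cycle $zb^d\otimes x\otimes y$ is no longer accounted for by this formula. The two cycles have the same internal degree $d+3$ and adjacent homological degrees. They correspond to the term $s^3(1+s)t^{d+3}$ of Corollary \ref{five}.

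The excluded value $\lambda=q^{-1}$ is the case $d=1$. There $z\otimes w$ is an extra element of $K_4$, and the Hilbert series of $A^!$ changes.
\end{example}

\begin{example}
The tensor $b\otimes z\otimes x\otimes y\otimes a$ lies in $K_5$, since $bz=zx=xy=ya=0$. It spans $K_5$, because $\dim K_5=1$. Hence the pairing $A^!_1\times A^!_4\to A^!_5$ has rank one, and $A^!$ is not Frobenius. We do not know whether a numerically polynomial algebra must be Koszul if its dual is Frobenius, or if it is a domain.
\end{example}

\section{On Three Generators}

We prove Theorem \ref{intro3}. Let $A=T(V)/(R)$ be numerically polynomial of rank $n\le3$. Hilbert series and the Koszul property are unaffected by field extension, so we assume $\kk$ is algebraically closed. The graded Euler characteristic of the Koszul complex is $H_A(t)H_{A^!}(-t)=1$. If $n\le2$, then $K_3=0$, and \ref{standard}(3) shows at once that $A$ is Koszul.

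From now on let $n=3$. Then $K_3=\kk w$ for some $w\neq0$, $K_4=0$, and $H_2$ and $H_3$ have equal dimensions in each internal degree. Suppose that $A$ is not Koszul. Choose $0\ne c\in A_j$ with $\partial(c\otimes w)=0$ and with $j$ minimal. Then
$$(*)\qquad H_2\hbox{ vanishes in internal degrees at most }j+2 .$$

Write $w=\sum_{i=1}^\rho l_i\otimes r_i$, with the $l_i\in V$ linearly independent and the $r_i\in R$ linearly independent. Let $V'$ be the span of the $l_i$ and $R'$ the span of the $r_i$. Then $cV'=0$. Let $R''$ be the smallest subspace of $R$ such that $w\in R''\otimes V$. It consists of the contractions of $w$ in the last factor, so $R''\subseteq V'\otimes V$.

\begin{lemma}\label{contain}
$R''\subseteq R'$.
\end{lemma}

\begin{proof}
Let $r\in R''$. Since $r\in V'\otimes V$, the element $c\otimes r$ is a cycle of internal degree $j+2$. By $(*)$ it equals $\partial(c'\otimes w)=\sum_ic'l_i\otimes r_i$ for some $c'\in A_{j-1}$. As $c\ne0$, this forces $r\in R'$.
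\end{proof}

\begin{lemma}\label{rankthree}
$\rho=3$.
\end{lemma}

\begin{proof}
Suppose $\rho=1$. By Lemma \ref{contain}, $w=l_1\otimes r_1=r_1\otimes v$ for some $v\ne0$. Then $w\otimes v=l_1\otimes w$ is a nonzero element of $(K_3\otimes V)\cap(V\otimes K_3)=K_4$, which is impossible.

Suppose $\rho=2$. If $R''=\kk r$, then $w=r\otimes v$ for some $v$, and so $R'\subseteq V\otimes v$. Since $r\in R'$, the tensor $w$ is then decomposable, contrary to $\rho=2$. Hence $R''=R'$. From $R'\subseteq V'\otimes V$ we get $w\in V'\otimes V'\otimes V$, and therefore $R'=R''\subseteq V'\otimes V'$.

Thus $R'$ is a pencil of $2\times2$ matrices, and so it contains a nonzero element $v_1\otimes v_2$. Extend $v_1$ to a basis $v_1,v_1'$ of $V'$. Extend $v_1\otimes v_2$ to a basis of $R'$ by an element $r=v_1\otimes v_3+v_1'\otimes v_4$, where $v_3,v_4\in V'$. Since $R'=R''$, we can write
$$w=v_1\otimes v_2\otimes v_5+r\otimes v_6\qquad\hbox{with } v_6\ne0 .$$
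If $v_4=0$, then $R'=v_1\otimes V'$, and $v_1\otimes v_1\otimes v_1\in K_3$.

If $v_4\neq0$, contract the first factor of $w$ with a functional that is $0$ on $v_1$ and $1$ on $v_1'$. This shows that $v_4\otimes v_6\in R'$. Also $R'$ contains a nonzero element of the form $v\otimes v_4$. Indeed, if $v_2\in\kk v_4$ we take $v_1\otimes v_2$. Otherwise we take $r-\kappa\,v_1\otimes v_2$, where $\kappa$ is chosen so that $v_3-\kappa v_2\in\kk v_4$. Then $v\otimes v_4\otimes v_6\in K_3$.

In both cases $K_3=\kk w$ contains a nonzero decomposable tensor, again contrary to $\rho=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
By Lemma \ref{rankthree}, $l_1,l_2,l_3$ is a basis of $V$ and $r_1,r_2,r_3$ is a basis of $R$. In particular $cV=0$. Put
$$M=\bigoplus_{i=0}^j\{c'\in A_i\mid c'A_{j-i}\subseteq\kk c\}.$$
This is a nonzero finite dimensional right ideal of $A$. We claim that
$$(**)\qquad M\otimes K_3\xrightarrow{\ \partial\ }M\otimes R\xrightarrow{\ \partial\ }M\otimes V$$
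is exact in the middle. A homogeneous cycle in $M\otimes R$ has internal degree at most $j+2$. By $(*)$ it equals $\sum_ic'l_i\otimes r_i$ for some homogeneous $c'\in A$ of degree less than $j$. Then $c'V\subseteq M$, and so $c'\in M$. This proves the claim.

Let $N$ be the dual vector space of $M$, which is a left $A$-module. Write $r_i=\sum_pr_{ip}\otimes l_p$ with $r_{ip}\in V$. Identify the dual of $M\otimes R\cong M^3$ with $V\otimes N\cong N^3$, using the bases $(r_i)$ and $(l_i)$. The dual of $(**)$ is then a sequence
$$N^3\to V\otimes N\to N$$
that is exact in the middle. Its second map is the action of $V$ on $N$. Its first map is
$$(\varphi_p)_p\longmapsto\sum_{i,p}l_i\otimes r_{ip}\varphi_p .$$
Now $w=\sum_p\big(\sum_il_i\otimes r_{ip}\big)\otimes l_p$ lies in $R\otimes V$, so each tensor $\sum_il_i\otimes r_{ip}$ lies in $R$. Hence the kernel of $V\otimes N\to N$ is contained in the image of $R\otimes N$. By \ref{standard}(4), $N$ is a free $A$-module. This is impossible, since $N$ is nonzero and finite dimensional while $A$ is infinite dimensional. So $A$ is Koszul.
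\end{proof}

\end{document}
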